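\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
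\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Ine}{Ine}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}

\title{Real forms of blow-ups of Enriques and K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dinh, Gachet, Lin, Oguiso, Wang and Yu found a two-parameter family of Enriques surfaces having a one-point blow-up with infinitely many real forms and a non-finitely generated automorphism group. We show that the Zariski closure of the set of all such Enriques surfaces is exactly the divisor of nodal surfaces. If two infinitely near points may be blown up, it is the whole moduli space. We also show that the smallest Picard number of a smooth projective surface with either property is five. The obstructions come from a finiteness theorem for stabilizers of points on K3 and Enriques surfaces, which is proved with heights.
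\end{abstract}

\maketitle

\section{Introduction}

A real form of a complex variety $V$ is a variety over $\R$ whose complexification is isomorphic to $V$. Real forms are counted up to isomorphism over $\R$. That a smooth projective variety can have infinitely many of them was discovered by Lesieutre \cite{Le18} in dimension six and by Dinh--Oguiso \cite{DO19} in dimension two. Dinh--Oguiso--Yu \cite{DOY23} then found examples among rational surfaces and among one-point blow-ups of K3 surfaces.

By Dinh--Gachet--Lin--Oguiso--Wang--Yu \cite[Theorem 1.7]{DGLOWY}, every non-rational smooth projective surface with infinitely many real forms is a non-trivial blow-up of a K3 or Enriques surface. The main construction of that paper \cite[Theorem 1.8]{DGLOWY} is a one-point blow-up $S$ of an Enriques surface with the following property:
\begin{equation}\tag{$*$}\label{star}
\begin{gathered}
S \text{ has infinitely many real forms, and}\\
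\Aut(S) \text{ is discrete and not finitely generated.}
\end{gathered}
\end{equation}
The Enriques surfaces used there are covered by Kummer surfaces of product type, so they have only two of the ten moduli. One is led to ask how special such examples have to be.

\begin{question}\label{que}
Which K3 or Enriques surfaces, and which centers, give a blow-up satisfying \eqref{star}? How small can its Picard number be?
\end{question}

We treat the centers, the moduli and the Picard number in turn.

\subsection{Real forms and smooth rational curves}

In \cite{DO19,DOY23,DGLOWY} the centers lie on a smooth rational curve which infinitely many automorphisms fix pointwise. For a single center, this turns out to be unavoidable.

\begin{theorem}\label{thmA}
Let $S$ be the blow-up of a projective K3 or Enriques surface $X$ at a finite set $P$ of distinct points. Then $S$ has finitely many real forms and $\Aut(S)$ is finitely generated in each of the following cases.
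\begin{enumerate}
\item No point of $P$ lies on a smooth rational curve.
\item $P=\{p\}$, and $\Dec(X,C,p)$ is virtually solvable for every smooth rational curve $C$ through $p$. This holds, for instance, if $\Ine(X,C)$ is finite for all these curves.
\end{enumerate}
\end{theorem}

For $P=\varnothing$ this is a known consequence of the cone theorem; see \cite{St85,Na85} and \cite[Theorem 1.6]{DGLOWY}. In general $\Aut(S)$ has infinite index in $\Aut(X)$, and we control it by an arithmetic argument (Section \ref{sec2}). We use Baragar's vector heights \cite{Ba96}. The method of summing height errors along a geodesic, with a separate estimate in the cusps, comes from the construction of canonical heights by Filip--Tosatti \cite{FT}. For the hyperbolic interpretation of the cone theorem, see \cite{To10,Ki24}.

\subsection{Real forms and moduli of Enriques surfaces}

Let $\cM$ be the moduli space of Enriques surfaces; it is irreducible of dimension $10$. The nodal surfaces, namely those containing a smooth rational curve, form an irreducible divisor $\cM_{\rm nod}$ \cite{Na85}.

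\begin{theorem}\label{thmB}
\hfill
\begin{enumerate}
\item If a blow-up of an Enriques surface $Z$ at distinct points has infinitely many real forms or a non-finitely generated automorphism group, then $Z$ is nodal.
\item The Enriques surfaces having a one-point blow-up which satisfies \eqref{star} form a Zariski dense subset of $\cM_{\rm nod}$.
\item The Enriques surfaces having a blow-up at two infinitely near points which satisfies \eqref{star} form a Zariski dense subset of $\cM$.
\end{enumerate}
\end{theorem}

In particular, the points in Theorem \ref{thmA}~(1) must be assumed distinct. Theorem \ref{thmB} is proved in Sections \ref{sec5} and \ref{sec6}.

\begin{remark}
We do not decide whether a \emph{very general} nodal Enriques surface $Z$ occurs in (2). By Theorem \ref{thmA}, it does not if all the groups $\Ine(Z,C)$ are finite. Whether they are is the analogue of Coble's open question on ten-nodal sextics; see \cite{OY}.
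\end{remark}

\subsection{Real forms and the Picard number}

The surfaces of \cite{DOY23} have Picard number $19$. Those of \cite{DGLOWY} have Picard number $11$, which is to our knowledge the smallest value in the literature. In Section \ref{sec4} we find the exact range.

\begin{theorem}\label{thmC}
\hfill
\begin{enumerate}
\item A smooth projective surface $S$ with $\rho(S)\le4$ has finitely many real forms, and $\Aut(S)/\Aut^0(S)$ is finitely generated.
\item There is a smooth quartic surface of Picard number $4$ which has, for every $k\ge1$, a blow-up at $k$ points satisfying \eqref{star}. Thus \eqref{star} occurs in every Picard number $\rho\ge5$.
\end{enumerate}
\end{theorem}

\medskip\noindent
{\bf Notation and convention.}
Varieties are defined over $\C$. As in \cite{DGLOWY}, $\Dec(V,W_1,\dots,W_n)$ is the group of automorphisms of $V$ preserving each $W_i$, and $\Ine(V,W)$ is the group of those fixing $W$ pointwise. A real structure is an anti-holomorphic involution. The real forms of a projective variety $V$ correspond to its real structures up to conjugation by $\Aut(V)$. Automorphisms and real structures act on divisor classes by taking images. Elliptic fibrations need not have a section.

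\section{A criterion for the finiteness of real forms}\label{sec2}

In this section $X$ is a projective K3 or Enriques surface and $\Gamma:=\Aut(X)$. We first establish a height estimate which is uniform in $\Gamma$, and then deduce Theorem \ref{thmA}.

\subsection{The ample cone}

Let $N:=\NS(X)\otimes\R$. The classes of square $1$ in the positive cone form a hyperbolic space $\HH$, with $\cosh d(v,w)=v\cdot w$, on which $\Gamma$ acts properly. Let $\cA\subset\HH$ be the convex set of ample classes. We write $v\preceq w$ if $w-v$ lies in the closed positive cone. This implies $D\cdot v\le D\cdot w$ for nef $D$. A direct computation gives
\begin{equation}\label{order}
v\preceq e^{d(v,w)}w\qquad(v,w\in\HH).
\end{equation}

We use the following classical facts \cite{BHPV,St85,Na85}. The irreducible curves of negative square on $X$ are the smooth rational curves, also called $(-2)$-curves. Nef line bundles are semiample. The group $\Gamma$ is finitely generated, and there is a cone $\Sigma$, spanned by finitely many non-zero integral nef classes $L_j$, with $\cA\subset\Gamma\Sigma$. Let $\cF$ be the set of fiber classes of elliptic fibrations on $X$. After rescaling, each isotropic $L_j$ lies in $\cF$.

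Fix $A\in\cA$ proportional to an integral class, and $0<\eta<1/4$ such that $A\cdot F>\eta$ for all $F\in\cF$. If $E$ is an element of $\cF$ or a $(-2)$-curve, let
$$B_E:=\{D\in\cA\mid D\cdot E<\eta\}.$$
Finally set $\cT:=\cA\setminus\bigcup_{F\in\cF}B_F$ and $\Sigma_0:=\Sigma\cap\cT$, so that $\cT=\Gamma\Sigma_0$.

\begin{lemma}\label{horo}
Let $F\in\cF$, and let $E$ denote an element of $\cF$ or a $(-2)$-curve.
\begin{enumerate}
\item If $D\cdot F\le\eta$ and $D\cdot E\le\eta$ for some $D\in\cA$, then $E\cdot F=0$. In particular, the sets $B_F$ have pairwise disjoint closures in $\cA$.
\item If $C$ is a $(-2)$-curve with $C\cdot F=0$, then $D\cdot C<D\cdot F$ for all $D\in\cA$.
\item Given a bounded set $O\subset\cA$ and a constant $M$, only finitely many $E$ satisfy $D\cdot E\le M$ for some $D\in O$.
\item If $D=\sum\mu_jL_j\in\Sigma_0$ with $\mu_j\ge0$, then $\sum\mu_j\le1/\eta$. So $\Sigma_0$ is bounded.
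\end{enumerate}
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality in $D^\perp$ gives $0\le E\cdot F\le\eta^2+\eta\sqrt{\eta^2+2}<1$, whence (1). In (2), $C$ is a component of a reducible fiber. For (3), note that the quadratic forms $v\mapsto2(D\cdot v)^2-v^2$ are positive definite, uniformly for $D\in O$. In (4) we have $D\cdot L_j\ge\eta$ for all $j$, and $1=\sum\mu_j\,D\cdot L_j$.
\end{proof}

\subsection{A uniform estimate for heights}

Let $K\subset\C$ be a finitely generated field over which $X$, its automorphisms and its line bundles are defined. Moriwaki \cite[Section 3 and Theorem 4.3]{Mo00} constructed heights over such a field. They are additive in the line bundle and functorial up to bounded functions. The standard height on $\P^n(K)$ is bounded below, and its sublevel sets are finite. As $\Pic(X)\otimes\R=N$, we get a map $h:X(K)\to N$ such that $x\mapsto L\cdot h(x)$ is a height for each line bundle $L$. It has the following properties.
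\begin{enumerate}
\item[(H1)] For each $g\in\Gamma$, the map $h_g(x):=g\,h(g^{-1}x)$ differs from $h$ by a bounded map.
\item[(H2)] If $L$ is nef, then $L\cdot h$ is bounded below. A subset of $X(K)$ on which $L\cdot h$ is bounded above has finite image under the morphism defined by a free multiple of $L$.
\end{enumerate}

\begin{proposition}\label{unif}
There is a constant $M$ such that for all $g\in\Gamma$ and $x\in X(K)$,
\begin{equation}\label{control}
\pm\big(h(x)-h_g(x)\big)\preceq M(A+gA).
\end{equation}
\end{proposition}

Call a subset of $\Gamma$ \emph{controlled} if \eqref{control} holds on it for some $M$. This notion is not affected by adding a bounded map to $h$. Finite sets are controlled by (H1). If $g^{-1}g'$ satisfies \eqref{control}, then applying $g$ gives
\begin{equation}\label{step}
\pm(h_g-h_{g'})\preceq M(gA+g'A).
\end{equation}
Together with \eqref{order}, this shows that a finite union of left translates of controlled sets is controlled.

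\begin{lemma}\label{cusp}
The stabilizer $\Gamma_F$ of $F\in\cF$ is finitely generated, virtually abelian and controlled.
\end{lemma}

\begin{proof}
An elliptic K3 surface has at least three singular fibers, since otherwise its Euler number would be at most $\rho+2\le22$. So $\Gamma_F$ acts on the base of the fibration through a finite group; in the Enriques case, pass to the K3 cover. It also acts through a finite group on the negative definite space $F^\perp/\R F$.

Rescale $F$ so that $A\cdot F=1$, and endow $W:=\{A,F\}^\perp$ with the norm $|w|=\sqrt{-w^2}$. If $u\in\Gamma_F$ is trivial on $F^\perp/\R F$, then for some $w_u\in W$,
\begin{equation}\label{parab}
uA=A+w_u+\tfrac12|w_u|^2F,\qquad uw=w-(w\cdot w_u)F\quad(w\in W).
\end{equation}
The map $u\mapsto w_u$ is a homomorphism. Since $\Gamma$ acts properly, its kernel is finite and its image is discrete. Hence $\Gamma_F$ has a finite index subgroup $\Lambda\simeq\Z^r$ acting trivially on the base and on $F^\perp/\R F$. It remains to show that $\Lambda$ is controlled.

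We may assume that $F\cdot h$ is pulled back from the base. Then $h-h_s$ takes values in $F^\perp$ for all $s\in\Lambda$. Let $u\in\Lambda$ and $\ell:=|w_u|$. Write $u$ as a word of length $O(\ell)$ in fixed generators, with prefixes $u_i$. Each value of $h_{u_i}-h_{u_{i+1}}$ is the image under $u_i$ of a uniformly bounded vector of $F^\perp$. Summing and using \eqref{parab}, we get
$$h(x)-h_u(x)=w+kF,\qquad w\in W,\quad |w|\le M_0\ell,\quad|k|\le M_0\ell^2,$$
with $M_0>0$ independent of $u$ and $x$. The vector $v:=M(A+uA)\pm(w+kF)$ satisfies $v\cdot F=2M$ and
$$v^2\ge4M^2+\ell^2\big(2M^2-4MM_0-(M+M_0)^2\big).$$
For $M=7M_0$ it therefore lies in the positive cone.
\end{proof}

\begin{proof}[Proof of Proposition \ref{unif}]
By Lemma \ref{horo}~(4), all points of $\cT$ are within some distance $R$ of $\Gamma A$. Let $\gamma:[0,T]\to\cA$ be the unit speed geodesic from $A$ to $gA$. We may assume $T>0$. Put $t_0:=0$. As long as $t_i<T$, let $t_{i+1}$ be the smallest $t\ge\min(t_i+1,T)$ with $\gamma(t)\in\cT$. This ends with $t_n=T$. Choose $g_i\in\Gamma$ with $d(g_iA,\gamma(t_i))\le R$, where $g_0=1$ and $g_n=g$.

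If $t_{i+1}\le t_i+1$, then $g_i^{-1}g_{i+1}$ lies in a fixed finite set. Otherwise $\gamma([t_i+1,t_{i+1}))$ lies in a single $B_F$, by Lemma \ref{horo}~(1). By \eqref{order}, both $g_i^{-1}F$ and $g_{i+1}^{-1}F$ then belong to the finite set
$$\cF_0:=\{F'\in\cF\mid A\cdot F'\le e^{R+1}\eta\}.$$
So $g_i^{-1}g_{i+1}$ lies in a fixed finite union of left cosets of groups $\Gamma_{F'}$ with $F'\in\cF_0$. By Lemma \ref{cusp}, \eqref{step} and \eqref{order}, there is $M$ independent of $g$ with
$$\pm(h-h_g)\preceq2M\sum_ig_iA\preceq2Me^R\sum_i\gamma(t_i).$$
Now
$$\gamma(t)=\frac{\sinh(T-t)}{\sinh T}A+\frac{\sinh t}{\sinh T}\,gA\preceq e^{-t}A+e^{t-T}gA,$$
and $t_0,\dots,t_{n-1}$ are at least $1$ apart. Hence $\sum_i\gamma(t_i)\preceq3(A+gA)$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

As $X$ is the unique minimal model of $S$, we have $\Aut(S)=H:=\Dec(X,P)$, and the real structures of $S$ are those of $X$ preserving $P$. If there is one, we choose $A$ to be invariant under it. Then all of them preserve the orbit $HA$. We also choose $K$ such that $P\subset X(K)$.

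Let $\cC\subset\cA$ be the intersection of $\HH$ with the convex cone spanned by $HA$. Let $\cR$ be the set of $(-2)$-curves meeting $P$; it is empty in case (1). For $E\in\cF\cup\cR$, the stabilizer $H_E$ is virtually polycyclic. Indeed, this follows from Lemma \ref{cusp} if $E\in\cF$. If $E\in\cR$, it follows from our assumption and Malcev's theorem that solvable subgroups of $\GL_n(\Z)$ are polycyclic.

\begin{lemma}\label{hull}
There is a constant $M'$ such that $D\cdot h(gp)\le M'\,D\cdot A$ for all $g\in\Gamma$, $p\in P$ and $D\in g\cC$.
\end{lemma}

\begin{proof}
The inequality is linear in $D$, so we may assume $D=gkA$ with $k\in H$. Proposition \ref{unif}, applied to $gk$, gives
$$D\cdot h(gp)\le D\cdot h_{gk}(gp)+M(D\cdot A+1)=A\cdot h(k^{-1}p)+M(D\cdot A+1).$$
We conclude because $k^{-1}p\in P$ and $D\cdot A\ge1$.
\end{proof}

Let $\cC_0$ be the set of points of $\cC\cap\cT$ which lie either in none, or in at least two, of the sets $B_C$ with $C\in\cR$.

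\begin{lemma}\label{cocompact}
There is a bounded open set $O\subset\cA$ containing $A$ such that $\cC_0\subset HO$.
\end{lemma}

\begin{proof}
For $D\in\cC_0$, choose $g\in\Gamma$ with $gD=\sum\mu_jL_j\in\Sigma_0$. We show that for $p\in P$, the point $x:=gp$ lies in a finite set independent of $D$. Then $g$ lies in finitely many cosets $g_iH$, and the lemma follows. All bounds below are independent of $D$.

By Lemmas \ref{horo}~(4) and \ref{hull} and by (H2), each term $\mu_j\,L_j\cdot h(x)$ is bounded above. Since $(gD)^2=1$ and the coefficients are bounded, there are indices $i,j$, possibly equal, such that $L_i\cdot L_j>0$ and $\mu_i,\mu_j$ are bounded away from $0$. So the height of $x$ with respect to the nef and big class $L_i+L_j$ is bounded above. By (H2), either $x$ lies in a fixed finite set, or it lies on one of finitely many $(-2)$-curves $C'$.

Suppose that $x\in C'$. Then we are in case (2), and $g^{-1}C'\in\cR$. If $D$ lies in no $B_C$ with $C\in\cR$, then $gD\cdot C'\ge\eta$. So for some $j$ with $L_j\cdot C'>0$, the coefficient $\mu_j$ is bounded away from $0$. The morphism defined by $L_j$ is finite on $C'$, and (H2) leaves finitely many possibilities for $x$. If $D\in B_{C_1}\cap B_{C_2}$ with $C_1\ne C_2$ in $\cR$, then $x\in gC_1\cap gC_2$. By Lemma \ref{horo}~(3), there are only finitely many possibilities for these two curves.
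\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
If $D\in\cC\cap B_F$ with $F\in\cF$, let $D^*$ be the point at which the segment from $D$ to $A$ leaves $B_F$. By Lemma \ref{horo}~(1) and (2), we have $D^*\in\cC\cap\cT$, and for $C\in\cR$,
\begin{equation}\label{exit}
D\in B_C\iff C\cdot F=0\iff D^*\in B_C.
\end{equation}
Let $\cE$ consist of $\cR$ and of those $F\in\cF$ which are orthogonal to no member of $\cR$. The open sets $kO$ $(k\in H)$ and $B_E$ $(E\in\cE)$ cover $\cC$. Suppose that $B_E$ and $B_{E'}$ meet in $\cC$, where $E\ne E'$ are in $\cE$. Then $E,E'\in\cR$ by Lemma \ref{horo}~(1). By \eqref{exit}, the two sets also meet in $\cC_0$, hence in $HO$. As $\cC$ is connected, we obtain two conclusions.
\begin{enumerate}
\item[(a)] If $E\in\cE$ and $B_E$ meets $\cC$, then $B_E$ meets $HO$.
\item[(b)] For each $k\in H$ there is a sequence $1=k_0,\dots,k_r=k$ in $H$ such that $k_iO$ and $k_{i+1}O$ either intersect, or meet the same $B_E$ with $E\in\cE$.
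\end{enumerate}
The set
$$\cE_0:=\{E\in\cF\cup\cR\mid D\cdot E\le\eta\text{ for some }D\in O\}$$
is finite. In (b), the element $k_i^{-1}k_{i+1}$ either lies in a fixed finite set, or sends a member of $\cE_0$ to a member of $\cE_0$. Thus $H$ is generated by a finite set and by the groups $H_E$ with $E\in\cE_0$. So $H$ is finitely generated.

Let $\imath$ be a real structure of $S$. It fixes the point $D\in\cC$ proportional to $A+\imath A$. If $D\in\cC_0$, then an $H$-conjugate of $\imath$ fixes a point of $O$. By properness, only finitely many real structures do so.

If $D\notin\cC_0$, we claim that $\imath$ fixes a member of $H\cE_0$. When $D$ lies in exactly one $B_C$ with $C\in\cR$, the curve $C$ will do, by (a). Otherwise $D\notin\cT$, so $D\in B_F$ for a unique $F\in\cF$, which is fixed by $\imath$. In this case $D^*\in\cC_0$ by \eqref{exit}, hence $F\in H\cE_0$.

Finally, the real structures of $S$ fixing a given $E\in\cE_0$, if there are any, are classified up to $H_E$-conjugation by $H^1({\rm Gal}(\C/\R),H_E)$. This set is finite because $H_E$ is virtually polycyclic \cite[Proposition 2.4~(3)]{DGLOWY}.

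For the last sentence of the theorem, note that the image of $\Dec(X,C,p)$ in $\Aut(C)$ fixes a point, hence is solvable.
\end{proof}

\section{Blowing up points of a smooth rational curve}\label{sec3}

In this section, $(Y,C)$ is either a projective K3 or Enriques surface with a $(-2)$-curve, or a one-point blow-up of such a surface with its exceptional curve. Set
$$\Delta:=\Dec(Y,C),\qquad I:=\Ine(Y,C),\qquad G:=\Delta/I\subset\Aut(C).$$

\subsection{Infinitely many real forms}

The choice of the centers and the use of a finite centralizer in the next lemma follow \cite{DO19,DOY23,DGLOWY}.

\begin{lemma}\label{crit1}
Let $c$ be a real structure of $Y$ which preserves $C$ and has fixed points on it. Assume that the centralizer of $c$ in $\Delta$ is finite, and that the centralizer of $c|_C$ in $G$ is infinite. Then for every $k\ge1$, there is a blow-up $S$ of $Y$ at $k$ points of $C$ such that $\Aut(S)=I$ and $S$ has infinitely many real forms. In particular, $I$ is infinite.
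\end{lemma}

\begin{proof}
The fixed set $C^c$ is a circle and $\Aut(Y)$ is countable. So there is a set $P\subset C^c$ of $k$ points which lie in distinct $G$-orbits, have trivial stabilizers in $G$, and lie on no curve $g(C)$ with $g\notin\Delta$. Then $\Dec(Y,P)=I$. Let $S$ be the blow-up at $P$. Its only $(-1)$-curves are those over $P$, so $\Aut(S)=I$.

If $g\in\Delta$ and $g|_C$ commutes with $c|_C$, then $gcg^{-1}$ fixes $P$ and lifts to $S$. Suppose that $gcg^{-1}$ and $g'cg'^{-1}$ are conjugate by $u\in I$. Then $g'^{-1}ug$ centralizes $c$, so $(g'^{-1}g)|_C$ lies in a fixed finite set. Hence we get infinitely many classes.
\end{proof}

\subsection{Non-finite generation}

Leading jets along $C$ were used for this purpose by Dinh--Oguiso--Yu--Zhou \cite[Section 3]{DOYZ}. We need the following variant.

\begin{lemma}\label{crit2}
Assume that $I$ is infinite, that $G$ has no finite orbit on $C$, and that in some coordinate $G$ contains $z\mapsto\lambda z$ with $\lambda$ transcendental. Then $I$ is not finitely generated.
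\end{lemma}

\begin{proof}
Let $\cJ$ and $\cN$ be the ideal sheaf and the normal bundle of $C$. Each $g\in I$ acts on $\cN$ by a scalar $\chi(g)$. The bicanonical form of $Y$ vanishes along $C$ to order $a\in\{0,2\}$, so $g$ multiplies it by $\chi(g)^{a+2}$. Pluricanonical representations have finite image \cite[Theorem 14.10]{Ue75}. Thus $I_0:=\ker\chi$ has finite index in $I$.

Let $k\ge1$ be maximal such that $g^*\phi-\phi\in\cJ^k$ for all $g\in I_0$ and all germs of functions $\phi$ at points of $C$. Modulo $\cJ^{k+1}$, the map $\phi\mapsto g^*\phi-\phi$ is a derivation. It is additive in $g$, because $I_0$ acts trivially on $\cJ^k/\cJ^{k+1}$. We obtain a non-zero $\Delta$-equivariant homomorphism
$$I_0\to H^0(C,T_Y|_C\otimes\cN^{-k}),$$
whose normal component vanishes if $k=1$. So there is a non-zero $\Delta$-equivariant homomorphism $I_0\to H^0(C,L)$, where $L$ is $\cN^{1-k}$ with $k\ge2$, or $T_C\otimes\cN^{-k}$. In both cases $\deg L>0$.

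Suppose that $I$, hence $I_0$, is finitely generated. Then the image is a finitely generated abelian group stable under $\Delta$. So all elements of $\Delta$ have algebraic eigenvalues on its complex span $V$. An element inducing $z\mapsto\lambda z$ has eigenvalues $\kappa,\kappa\lambda,\dots,\kappa\lambda^{\deg L}$ on $H^0(C,L)$ for some $\kappa\ne0$, and at most one of them is algebraic. Hence $\dim V=1$. The zeros of a generator of $V$ form a non-empty finite $G$-invariant set, a contradiction.
\end{proof}

\subsection{Translations}\label{transl}

Let $D$ be a non-multiple fiber of type ${\rm I}_n$, $n\ge0$, of a relatively minimal elliptic fibration. Let $v$ be a line bundle of degree zero on every component of $D$. Translation by the restriction of $v$ to the generic fiber is an automorphism $t_v$ of the surface. It acts on $D$ as translation by $v|_D\in\Pic^0(D)$; see \cite[Theorem 9.1]{Ko63}. For $n\ge1$ we have $\Pic^0(D)\simeq\C^\times$, and we call $\lambda=v|_D$ the \emph{multiplier}. Then $t_v$ acts on the normalization of each component by $z\mapsto\lambda^{\pm1}z$, where $0$ and $\infty$ lie over the nodes.

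On a K3 or Enriques surface, $t_v$ depends only on the numerical class of $v$. It commutes with every real structure which acts trivially on numerical classes.

\section{Proof of Theorem \ref{thmC}}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thmC}~(1)]
By \cite[Theorem 1.7 and Remark 3.7]{DGLOWY}, both assertions hold unless $S$ is rational, or is a non-trivial blow-up of an abelian, K3 or Enriques surface $X$. They also hold when $\Aut(S)$ acts on $\NS(S)$ through a virtually cyclic group, by \cite[Corollary 1.4]{DGLOWY} and the Fujiki--Lieberman theorem. This settles the rational case, where $K_S^2\ge6$ forces a finite action, and the case $\rho(X)\le2$.

It remains to consider a one-point blow-up with $\rho(X)=3$. If $X$ is abelian, then $\Aut(S)$ is arithmetic, hence finitely generated, and \cite[Theorem 1.7]{DGLOWY} gives the finiteness of real forms. Otherwise $X$ is a K3 surface. For each $(-2)$-curve $C$, the group $\Dec(X,C)$ acts with finite kernel on the rank two lattice $C^\perp$. So it is virtually cyclic, and Theorem \ref{thmA}~(2) applies.
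\end{proof}

For the second part, consider the following real lines in $\P^3$:
$$L_1=\{z=0,\ x=y\},\qquad L_2=\{w=x=0\},\qquad L_3=\{w=y=0\}.$$
The last two meet, and the first is skew to both. Such triples form one ${\rm PGL}_4$-orbit, of dimension $11$. The Fermat quartic contains one, so a general quartic $X$ through the $L_i$ is smooth. Let $H$ be its hyperplane class. The plane $w=0$ cuts out $L_2+L_3+Q$, where $Q$ can be any conic through $p_0:=L_1\cap\{w=0\}$.

Let $\mathcal Q$ be the open set of the linear system where $X$ and $Q$ are smooth and $Q$ is transverse to $L_2$. For $X\in\mathcal Q$, the curve $D:=L_2+Q$ is an ${\rm I}_2$ fiber of $|H-L_3|$. The class
$$v:=2H-6L_1+L_2$$
is orthogonal to $L_2$ and $Q$. Let $\lambda$ be the multiplier of $t_v$ on $D$.

\begin{lemma}\label{quartic}
There is a real $X\in\mathcal Q$ such that $\rho(X)=4$ and $\lambda$ is not a root of unity.
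\end{lemma}

\begin{proof}
The lines impose at most $14$ conditions and their stabilizer has dimension $4$. So $\mathcal Q$ has at least $34-14-4=16$ moduli. Quartics with $\rho\ge5$ form countably many families with at most $15$ moduli, and $H,L_1,L_2,L_3$ are independent. Hence $\rho=4$ outside countably many proper subvarieties of $\mathcal Q$.

By Baire's theorem on $\mathcal Q(\R)$, it now suffices to show that the holomorphic function $\lambda+\lambda^{-1}$ is not constant. Fix $X=\{\Phi=0\}$ in $\mathcal Q$. For $p\in Q$ near $p_0$, take a line $L$ near $L_1$ which is tangent to $X$ at $p$. Then $\Phi|_L=w^2R|_L$ for a small quadratic form $R$. The quartic $X':=\{\Phi=w^2R\}$ is smooth and contains $L,L_2,L_3$, so it is projectively equivalent to a member of $\mathcal Q$.

The surfaces $X$ and $X'$ agree modulo $w^2$. As $w^2\in\cJ_{L_2}\cJ_D$, they define the same line bundle $\cO(-L_2)|_D=\cJ_{L_2}/\cJ_{L_2}\cJ_D$. Their multipliers therefore differ by $\cO_D(6p_0-6p)$, which varies with $p$.
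\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}~(2)]
Take $X$ as in Lemma \ref{quartic} and put $C:=L_2$. This is a section of the fibration with fiber class $F:=H-L_1$. Let $\psi$ be the inversion with respect to $C$; it fixes $C$ pointwise. The classes
$$L_3-L_2-3F,\qquad L_1-2L_2-L_3-3F$$
are orthogonal to $F$ and $C$, with Gram matrix $-\left(\begin{smallmatrix}6&3\\3&8\end{smallmatrix}\right)$. The determinant $39$ is squarefree, so they generate $\{F,C\}^\perp$. This lattice has no vector of square $-2$. Hence all fibers are irreducible, and $\psi$ acts on $\{F,C\}^\perp$ by $-1$.

The standard real structure $c_0$ is trivial on $\NS(X)$ and commutes with $\psi$ and $t_v$. Put $c:=c_0\psi$. An element of $\Delta$ commuting with $c$ preserves $\langle F,C\rangle\cap C^\perp=\Z(2F+C)$. As $(2F+C)^2>0$, there are finitely many such elements. On the other hand, $t_v|_C$ has infinite order and commutes with $c|_C=c_0|_C$. So Lemma \ref{crit1} applies.

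It remains to see that $I$ is not finitely generated. Since $\Aut(X)\subset\GL(H^2(X,\Z))$, the group $\Delta$ has a torsion-free subgroup $\Delta'$ of finite index. It acts freely and properly on the hyperbolic plane $\HH\cap C^\perp$. It contains a parabolic power of $t_v$, so the quotient surface is not compact and $\Delta'$ is free. The normal subgroup $I\cap\Delta'$ is infinite and of infinite index. By Schreier's theorem on normal subgroups of free groups, it is not finitely generated. Hence neither is $I$.
\end{proof}

\section{Two families of real Enriques surfaces}\label{sec5}

\subsection{Horikawa's models}

Consider the $13$-dimensional space of polynomials $f(x,y)$ of bidegree $(4,4)$ with $f(-x,-y)=f(x,y)$. Let $\cV_1$ be the subspace given by $f(1,1)=f_y(1,1)=0$, and let $\cV_2\subset\cV_1$ be given by $f_x(1,1)=0$. From now on $n\in\{1,2\}$, so $\dim\cV_n=12-n$. Let $\cU_n\subset\cV_n$ be the Zariski open set defined by the following conditions.
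\begin{itemize}
\item The curve $\{f=0\}\subset\P^1\times\P^1$ avoids $\{0,\infty\}^2$. It is smooth, except for ordinary nodes at $\pm(1,1)$ when $n=2$.
\item The quartics $f(1,y)$ and $f(x,1)$ have exactly $3$ and $5-n$ distinct roots in $\P^1$ respectively.
\end{itemize}
Lemma \ref{real} will show that $\cU_n\ne\varnothing$. For $f\in\cU_n$, the minimal resolution of $w^2=f(x,y)$ is a K3 surface. Its quotient by $(x,y,w)\mapsto(-x,-y,-w)$ is an Enriques surface $Z=Z_f$ \cite[V.23]{BHPV}. Let $\sigma\in\Aut(Z)$ be induced by $w\mapsto-w$.

The functions $\varphi_1=x^2$ and $\varphi_2=y^2$ are elliptic fibrations on $Z$ with double fibers over $0$ and $\infty$. Let $D_i:=\varphi_i^{-1}(1)$. Then $D_1$ has type ${\rm I}_n$. We define a pair $(Y,C)$ as in Section \ref{sec3}, with two marked points on $C$.
\begin{itemize}
\item If $n=1$, then $Y$ is the blow-up of $Z$ at the node $p$ of $D_1$, and $C$ is the exceptional curve. We mark the two branch directions of $D_1$. The fiber $D_2$ is smooth and contains $p$.
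\item If $n=2$, then $Y=Z$, and $C$ is the $(-2)$-curve over $\pm(1,1)$. It is a component of the two ${\rm I}_2$ fibers $D_1$ and $D_2$. We mark the nodes of $D_1$.
\end{itemize}

The fibrations together with $p$, respectively $C$, determine the functions $x,y$ on the K3 cover up to finitely many choices. So each Enriques surface arises from at most countably many $f$, up to scaling. The image of $\cU_n\to\cM$ therefore has dimension $11-n$. It follows that
\begin{equation}\label{dominant}
\cU_1\to\cM\quad\text{and}\quad\cU_2\to\cM_{\rm nod}\quad\text{are dominant.}
\end{equation}

\subsection{Real structures}

Let $N'\subset\NS(Z)\otimes\Q$ be the orthogonal complement of the classes $D_1,D_2$ if $n=1$, and of $D_1,D_2,C$ if $n=2$. It has dimension $9-n$. For real $f$, let $c_0$ be the real structure given by conjugating $x,y,w$, and put $c:=c_0\sigma$.

\begin{lemma}\label{real}
There is an open ball $\Omega\subset\cU_n(\R)$ such that for $f\in\Omega$:
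\begin{enumerate}
\item $c_0$ is trivial on $\NS(Z)\otimes\Q$, and the centralizer of $c$ in $\Dec(Y,C)$ is finite;
\item in a coordinate $z$ on $C$ depending analytically on $f$, the marked points are $0$ and $\infty$, and $c_0(z)=1/\bar z$, $c(z)=\bar z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $b:=3-n$. For small $\varepsilon>0$, consider
$$f=(x^2-1)(x^2-9)(y^2-b^2)(y^2-16)+\varepsilon(x-y)^2\big(2(x-y)^2-1\big)\in\cV_n.$$
For $\varepsilon=0$ the branch curve has $16$ nodes, all with integer coordinates. The second term is positive at these nodes, except at $\pm(1,1)$ when $n=2$. So all the other nodes are smoothed. Moreover, $f(1,y)=\varepsilon(y-1)^2(2(y-1)^2-1)$. The quartic $f(x,1)$ has the same form if $n=2$, and has simple roots near $\pm1,\pm3$ if $n=1$. Thus $f\in\cU_n$. We take for $\Omega$ a small ball around $f$. The arguments below are stable under small real deformations.

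Near a smoothed node, the Morse lemma gives real coordinates in which the double cover is $w^2+\xi_1^2-\xi_2^2=\varepsilon'$ with $\varepsilon'>0$. The vanishing sphere is given by $w,\xi_1\in\R$ and $\xi_2\in i\R$. Both $c_0$ and $\sigma$ reverse its orientation. These spheres descend to $9-n$ disjoint spheres of square $-2$ in $Z$, whose classes form a basis of $N'$. A real structure acts on divisor classes by the negative of its action on $H_2$. Hence $c_0=1$ and $c=-1$ on $N'$. Both fix $D_1$, $D_2$, and $C$ when $n=2$. So an element of $\Dec(Y,C)\subset\Aut(Z)$ commuting with $c$ preserves the plane spanned by $D_1,D_2$. It then fixes the big class $D_1+D_2$. This proves (1).

Put $x_1=x-1$ and $y_1=y-1$. If $n=1$, then $C$ has homogeneous coordinates $[y_1:w]$. If $n=2$, then $C$ is the conic
$$w^2=480\,x_1y_1-\varepsilon(x_1-y_1)^2,$$
and the nodes of $D_1$ and $D_2$ are cut out by $x_1=0$ and $y_1=0$ respectively. In both cases the marked points satisfy $w^2=-\varepsilon y_1^2$, so $c_0$ and $\sigma$ both exchange them. Also, $C$ has a real point with $w=0$, which is fixed by $c_0$ and $\sigma$. Placing these three points at $0,\infty,1$, we get $c_0(z)=1/\bar z$ and $\sigma(z)=1/z$.
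\end{proof}

\subsection{Independence of the multipliers}

Shrinking $\Omega$, we may assume that it is the real part of a complex ball $\Omega_\C\subset\cU_n$. Choose line bundles $v_1,\dots,v_{9-n}$, each divisible by $2$, which form a basis of $N'$. Since $p_g(Z)=0$, they extend over the family parametrized by $\Omega_\C$. Let $t_j$ and $t_j'$ be the translations by $v_j$ along $\varphi_1$ and $\varphi_2$. For $f\in\Omega$, they are squares of translations commuting with $c_0$.

By \S\ref{transl}, $t_j$ lies in $\Dec(Y,C)$ and acts on $C$ by $z\mapsto\lambda_jz$. Up to inversion, $\lambda_j$ is the multiplier on $D_1$ if $n=2$, and its square if $n=1$. The functions $\lambda_j$ are holomorphic on $\Omega_\C$, and $|\lambda_j|=1$ on $\Omega$ by Lemma \ref{real}~(2).

\begin{lemma}\label{indep}
Let $i\in\{1,2\}$. The set of $f\in\Omega_\C$ for which $(D_i,v_1|_{D_i},\dots,v_{9-n}|_{D_i})$ has a given isomorphism class lies in a countable union of algebraic sets of dimension at most $3$. Consequently,
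$$(\lambda_1,\dots,\lambda_{9-n}):\Omega\to(S^1)^{9-n}$$
is a submersion on a dense open set.
\end{lemma}

\begin{proof}
Let $J$ be the Jacobian of $\varphi_i$. It is a rational elliptic surface, and near its fiber $D$ over $1$ it is isomorphic to $Z$, compatibly with translations. Let $D^\perp\subset\Pic(J)$ consist of the classes orthogonal to all components of $D$. The period point of $(J,D)$ is the restriction map $D^\perp\to\Pic^0(D)$. A multiple of any section of $J$ is induced by a combination of the $v_j$. So the period point takes values in the division hull of the group generated by the $v_j|_{D_i}$, which is countable.

The period point determines $(J,D)$ up to countably many possibilities. For a cycle $D$, this follows from the Torelli theorem for anticanonical pairs \cite{Lo81}, \cite[Theorem 1.8]{GHK}. For smooth $D$, the surface $J$ is obtained from $\P^2$ by nine blow-ups on the cubic $D$, and the period point gives the embedding and the centers up to translation. So only countably many pairs $(J,D)$ occur.

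The Weierstrass coefficients $(g_2,g_3)$ of $J$ are binary forms of degrees $4$ and $6$ on the base. They are the classical invariants of $f$, viewed as a quartic in the other variable. A pair $(J,D)$ determines them up to a Borel subgroup of $\GL_2$, which has dimension $3$. By Ogg--Shafarevich theory \cite[Chapter V]{CD89}, $J$ is the Jacobian of only finitely many fibrations whose multiple fibers are two double fibers over $0$ and $\infty$. Thus the morphism $f\mapsto(g_2,g_3)$ on $\cU_n$ has countable, hence finite, fibers. This proves the first assertion.

It follows that the fibers of $(\lambda_j)$ on $\Omega_\C$ have dimension at most $3$. So its generic rank is $(12-n)-3=9-n$. A non-zero holomorphic minor cannot vanish on an open subset of $\Omega$, whence the second assertion.
\end{proof}

\section{Enriques surfaces with a blow-up having infinitely many real forms}\label{sec6}

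We keep the notation of Section \ref{sec5}. The parameter $f$ will be adjusted by means of the following observation.

\begin{lemma}\label{wind}
Let $\phi,\psi:W\to(\R/\Z)^d$ be smooth maps on a manifold, with $\phi$ a submersion at some point. For large $k$, the map $k\phi-\psi$ attains every value at a point where it is a submersion.
\end{lemma}

\begin{proof}
Lift both maps to $\R^d$ near the given point. Then $\phi-\psi/k\to\phi$ in the $C^1$ topology. By the inverse function theorem, for large $k$ this map is a submersion on a fixed neighborhood, with image containing a fixed ball. Now multiply by $k$.
\end{proof}

\subsection{Moving the marked points}

\begin{proposition}\label{move}
Every non-empty open subset of $\Omega$ contains a submanifold $W$ of codimension $2-n$, with elements $\gamma_f\in\Dec(Y,C)$ for $f\in W$, such that:
\begin{enumerate}
\item $\gamma_f|_C$ depends smoothly on $f$, preserves the disc $|z|<1$, and does not fix $0$;
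\item after renumbering, $(\lambda_1,\lambda_2,\lambda_3):W\to(S^1)^3$ is a submersion at some point.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{indep}, we may assume that $(\lambda_j)$ is a submersion on the given open set. Its rank on $W$ is then at least $7$, so (2) is automatic.

\medskip\noindent
{\bf Case $n=2$.} Take $\gamma_f=t_1'$. It is the square of an element of $\Dec(Y,C)$ commuting with $c_0$, so it preserves the disc. By Lemma \ref{indep} with $i=2$, the seven multipliers on $D_2$ are independent. So $\gamma_f|_C\ne{\rm id}$ on a dense open subset $W$. Its only fixed points are then the nodes of $D_2$, which differ from the marked points.

\medskip\noindent
{\bf Case $n=1$.} We move $p$ onto a fiber of $\varphi_1$ on which $t_1$ has finite order. For the use of such fibers in the dynamics of K3 surfaces, see \cite{Ca01}.

Write $D_2=\C/(\Z+\tau\Z)$ with origin $p$, in such a way that for real $f$ the real component through $p$ is $\R/\Z$. Then $t_j'$ acts on $D_2$ as translation by some $u_j$. The functions $\tau$ and $u_j$ are holomorphic in $f$. We may take $u_j$ real on $\Omega$, since $t_j'$ is the square of a real translation. If all $u_j$ were constant, a level set of $\tau$ would contradict Lemma \ref{indep}. So for some $j$, after shrinking the open set, $u:=u_j$ is a submersion. Put $t':=t_j'$ and $t:=t_1$.

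Choose a parameter $f_0$ at which $\lambda_1$ is not a root of unity. Let $p_f(\theta)\in D_2$ be the point with coordinate $\theta\in\R/\Z$. The function $\varphi_1$ is not constant on $D_2$. So on some interval of values of $\theta$, and for $f$ near $f_0$, the fiber of $\varphi_1$ through $p_f(\theta)$ is smooth and non-multiple. Uniformize these fibers in the same way as $D_2$. Near them, $t$ has the form
$$(s,\zeta)\mapsto(s,\zeta+a_f(s)),$$
where $s=\varphi_1$, and $a_f$ is holomorphic and real for real $s$.

By Manin's theorem of the kernel, a non-torsion section of a non-isotrivial elliptic fibration is not locally a constant real combination of the periods \cite{Ma63,CMZ}. Here $\varphi_1$ has an ${\rm I}_1$ fiber and $t$ has infinite order at $f_0$, so $a_{f_0}$ is not constant. Hence
$$\alpha(f,\theta):=a_f\big(\varphi_1(p_f(\theta))\big)$$
takes a rational value $r$ at some point $(f_0,\theta_0)$ where $\partial\alpha/\partial\theta\ne0$. By the implicit function theorem, there is an analytic function $\theta(f)$ near $f_0$ with $\alpha(f,\theta(f))=r$ and $\partial\alpha/\partial\theta\ne0$. Let $l$ be the denominator of $r$. Then $t^l$ fixes $q_f:=p_f(\theta(f))$, and its differential there is the unipotent matrix $\left(\begin{smallmatrix}1&0\\l\,a_f'&1\end{smallmatrix}\right)\ne1$.

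By Lemma \ref{wind}, for large $m$ the equation $m\,u(f)=\theta(f)$ in $\R/\Z$ holds on a smooth hypersurface $W$. For $f\in W$ we have $t'^m(p)=q_f$. So $\gamma_f:=t'^{-m}t^lt'^m$ fixes $p$, and its differential at $p$ is real, unipotent and non-trivial. It depends smoothly on $f$, since the translations do so near smooth fibers. Thus $\gamma_f|_C$ is a parabolic transformation of the disc, and (1) holds.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

Part (1) follows from Theorem \ref{thmA}~(1). For (2) and (3), we take $n=2$ and $n=1$ respectively. A dense subset of $\Omega$ is Zariski dense in $\cU_n$. By \eqref{dominant}, it therefore suffices to find, in each non-empty open subset of $\Omega$, a parameter $f$ such that the blow-up of $Y$ at some point of $C$ satisfies \eqref{star}.

Take $W$ and $\gamma_f$ from Proposition \ref{move}. We can write uniquely
$$\gamma_f(z)=a\,\frac{bz+r}{1+rbz},\qquad|a|=|b|=1,\quad0<r<1,$$
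where $a,b,r$ are smooth functions on $W$. Apply Lemma \ref{wind} to $(\lambda_1,\lambda_2,\lambda_3)$ and $(a,b,1)$. We obtain $k\ge1$ and $f\in W$ such that
\begin{equation}\label{final}
\lambda_1^k=a,\qquad\lambda_2^k=b,\qquad\lambda_3\text{ is transcendental.}
\end{equation}
For this $f$, the automorphism $t_1^{-k}\gamma_ft_2^{-k}$ acts on $C$ by
$$z\mapsto\frac{z+r}{1+rz}.$$
This map has infinite order and commutes with $c(z)=\bar z$. By Lemmas \ref{real} and \ref{crit1}, there is a blow-up $S$ of $Y$ at one point of $C$ with infinitely many real forms, and $\Aut(S)=\Ine(Y,C)$ is infinite.

A finite subset of $C$ invariant under $t_3$ is contained in $\{0,\infty\}$, and $\gamma_f$ sends both $0$ and $\infty$ outside this set. So $\Dec(Y,C)$ has no finite orbit on $C$. By Lemma \ref{crit2}, $\Aut(S)$ is not finitely generated. \qed

\begin{remark}
In both cases $\dim W=10$. The two equations in \eqref{final} locally define a submanifold of codimension two on which $\lambda_3$ is a submersion. After accounting for the scaling of $f$, our Enriques surfaces are therefore the very general members of real analytic families with seven moduli.
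\end{remark}

\begin{thebibliography}{DGLOWY}

\bibitem[Ba96]{Ba96} A. Baragar, \emph{Rational points on K3 surfaces in $\P^1\times\P^1\times\P^1$}, Math. Ann. 305 (1996).

\bibitem[BHPV]{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[Ca01]{Ca01} S. Cantat, \emph{Sur la dynamique du groupe d'automorphismes des surfaces K3}, Transform. Groups 6 (2001).

\bibitem[CMZ]{CMZ} P. Corvaja, D. Masser, U. Zannier, \emph{Torsion hypersurfaces on abelian schemes and Betti coordinates}, Math. Ann. 371 (2018).

\bibitem[CD89]{CD89} F. Cossec, I. Dolgachev, \emph{Enriques surfaces I}, Birkh\"auser, 1989.

\bibitem[DGLOWY]{DGLOWY} T.-C. Dinh, C. Gachet, H.-Y. Lin, K. Oguiso, L. Wang, X. Yu, \emph{Smooth projective surfaces with infinitely many real forms}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 26 (2025), 2311--2349. Numbering as in arXiv:2210.04760.

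\bibitem[DO19]{DO19} T.-C. Dinh, K. Oguiso, \emph{A surface with discrete and non-finitely generated automorphism group}, Duke Math. J. 168 (2019), 941--966.

\bibitem[DOY23]{DOY23} T.-C. Dinh, K. Oguiso, X. Yu, \emph{Smooth complex projective rational surfaces with infinitely many real forms}, J. Reine Angew. Math. 794 (2023), 267--280.

\bibitem[DOYZ]{DOYZ} T.-C. Dinh, K. Oguiso, X. Yu, Q. Zhou, \emph{A rational surface with discrete and non-finitely generated automorphism group}, arXiv:2609.40045.

\bibitem[FT]{FT} S. Filip, V. Tosatti, \emph{Canonical currents and heights for K3 surfaces}, arXiv:2103.02095.

\bibitem[GHK]{GHK} M. Gross, P. Hacking, S. Keel, \emph{Moduli of surfaces with an anti-canonical cycle}, Compos. Math. 151 (2015).

\bibitem[Ki24]{Ki24} K. Kikuta, \emph{Geometrical finiteness for automorphism groups via cone conjecture}, arXiv:2406.18438.

\bibitem[Ko63]{Ko63} K. Kodaira, \emph{On compact analytic surfaces II}, Ann. of Math. 77 (1963).

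\bibitem[Le18]{Le18} J. Lesieutre, \emph{A projective variety with discrete, non-finitely generated automorphism group}, Invent. Math. 212 (2018), 189--211.

\bibitem[Lo81]{Lo81} E. Looijenga, \emph{Rational surfaces with an anticanonical cycle}, Ann. of Math. 114 (1981).

\bibitem[Ma63]{Ma63} Yu. I. Manin, \emph{Rational points on algebraic curves over function fields}, Izv. Akad. Nauk SSSR Ser. Mat. 27 (1963).

\bibitem[Mo00]{Mo00} A. Moriwaki, \emph{Arithmetic height functions over finitely generated fields}, Invent. Math. 140 (2000).

\bibitem[Na85]{Na85} Y. Namikawa, \emph{Periods of Enriques surfaces}, Math. Ann. 270 (1985).

\bibitem[OY]{OY} K. Oguiso, X. Yu, \emph{Coble's question and complex dynamics of inertia groups on surfaces}, arXiv:1904.00175.

\bibitem[St85]{St85} H. Sterk, \emph{Finiteness results for algebraic K3 surfaces}, Math. Z. 189 (1985).

\bibitem[To10]{To10} B. Totaro, \emph{The cone conjecture for Calabi--Yau pairs in dimension 2}, Duke Math. J. 154 (2010).

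\bibitem[Ue75]{Ue75} K. Ueno, \emph{Classification theory of algebraic varieties and compact complex spaces}, Lecture Notes in Math. 439, Springer, 1975.

\end{thebibliography}

\end{document}
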